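\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Sharp $L^p$ estimate for the maximal Riesz transform]{The sharp $L^p$ estimate for the maximal Riesz transform in terms of the Riesz transform for $p$ near one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_{p,d}$ be the best constant in $\|R_j^*f\|_{L^p(\R^d)}\leq C_{p,d}\|R_jf\|_{L^p(\R^d)}$. In every dimension we find $C_{p,d}$ exactly on an interval $1<p\leq p_d$:
$$C_{p,d}=\lambda_{p,d}:=\int_{\R^d}\varphi(e_1-y)|y|^{-d/p}\dd y,$$
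where $\varphi$ is the hypergeometric kernel of Liu, Melentijevi\'c and Zhu. For all $p$ and $d$ we prove
$$\max\{q,\lambda_{p,d}\}\leq C_{p,d}\leq C\left(q+q^2/d\right),\qquad q=p/(p-1),$$
with $C$ absolute. As a consequence, for $p$ near $1$ the optimal dimension-free constant over $d\geq2$ equals $\lambda_{p,2}\sim\frac{1}{4\pi}(p-1)^{-2}$. We also show that the formula $C_{p,d}=\max\{q,\lambda_{p,d}\}$ fails for some $p$ in every large dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}
In this paper $1<p<\infty$, $q=p/(p-1)$ and $\eps=p-1=1/(q-1)$. We write $B(x,r)$ for an open ball in $\R^d$, $B_r=B(0,r)$, $\omega=|B_1|$ and $e_1=(1,0,\dots,0)$. The dilates of a kernel $\varphi$ are $\varphi_t=t^{-d}\varphi(\cdot/t)$, and $\mathcal{M}$ is the {\it centered Hardy--Littlewood maximal operator}.

\subsection{The maximal truncated Riesz transform}
For $f\in L^p(\R^d)$ and $1\leq j\leq d$, put
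$$R_j^tf(x)=\frac{\Gamma(\frac{d+1}{2})}{\pi^{\frac{d+1}{2}}}\int_{|x-y|>t}\frac{x_j-y_j}{|x-y|^{d+1}}f(y)\dd y.$$
The {\it Riesz transform} is $R_jf=\lim_{t\to0}R_j^tf$, and the {\it maximal truncated Riesz transform} is $R_j^*f=\sup_{t>0}|R_j^tf|$. We study the least constant $C_{p,d}$ such that
\begin{equation}\label{MV}
\|R_j^*f\|_{L^p}\leq C_{p,d}\|R_jf\|_{L^p},\qquad f\in L^p(\R^d).
\end{equation}

\subsection{Known norm estimates}
Inequality \eqref{MV} is due to Mateu and Verdera \cite{MV}, who also showed that its weak $L^1$ analogue fails. The pointwise bound $R_j^*f\leq C_d\mathcal{M}(\mathcal{M}R_jf)$ of \cite{MOPV} gives $C_{p,d}\leq C_dq^2$.

The first dimension-free bound, $C_{2,d}\leq2\cdot10^8$, was found by Kucharski and Wr\'obel \cite{KW}. Liu, Melentijevi\'c and Zhu \cite{LMZ} proved
$$C_{p,d}\leq\left(2+\tfrac1{\sqrt2}\right)^{2/p},\qquad p\geq2,\quad d\geq2,$$
by a method which does not reach $p<2$. Kucharski, Wr\'obel and Zienkiewicz \cite{KWZ} covered all $p>1$, with $\sup_dC_{p,d}=O(q^{5/2})$ as $p\to1$. Other proofs that $\sup_dC_{p,d}<\infty$ were given recently by Kucharski and Kwa\'snicki \cite{KK} and by Cao, Liu, Si and Yan \cite{CLSY}.

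\subsection{Three operators $M^t$, $M^*$ and $T$}
Let
$$b=\frac{\Gamma(\frac{d+1}2)}{\pi^{\frac{d+3}2}},\qquad\gamma_n=\frac{\Gamma(n+\frac12)\Gamma(n+\frac{d+1}2)}{n!\,\Gamma(n+1+\frac d2)},$$
and let $\varphi(x)=\phi(|x|)$, where
\begin{equation}\label{series}
\phi(r)=b\sum_{n=0}^\infty\gamma_nr^{2n}\quad(r<1),\qquad\phi(r)=r^{-d-1}\phi(1/r)\quad(r>1).
\end{equation}
Put $M^tf=\varphi_t*f$ and $M^*f=\sup_{t>0}|M^tf|$. By \cite[Corollary 3.3]{KW} and \cite[Theorem 2]{LMZ},
$$\int_{\R^d}\varphi=1,\qquad R_j^t=M^tR_j,\qquad C_{p,d}=\|M^*\|_{L^p\to L^p}.$$

The kernel of $M^tf(x)$ has a logarithmic singularity on the sphere $|y-x|=t$. If all these spheres are made to pass through the origin, we get the linear operator
$$Tf(x)=M^{|x|}f(x).$$
The function $|x|^{-d/p}$ is a formal eigenfunction of $T$, with eigenvalue
$$\lambda=\lambda_{p,d}=\int_{\R^d}\varphi(e_1-y)|y|^{-d/p}\dd y.$$
As $p\to1$ we have (see the Appendix)
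\begin{equation}\label{asym}
\lambda_{p,d}=\kappa_dq^2+O_d(q),\qquad\kappa_d=\frac{b\omega}d=\frac{\Gamma(\frac{d+1}2)}{\pi^{3/2}\,d\,\Gamma(\frac d2+1)}.
\end{equation}

\subsection{Motivation}
The question of the true size of $C_{p,d}$ was raised in \cite{LMZ}. Experience with other maximal operators suggests two candidates. The norm of the uncentered Hardy--Littlewood operator on $\R$ is its eigenvalue on $|x|^{-1/p}$ \cite{GM}. The same was conjectured for the centered operator \cite{DGS}, but its norm turned out to be Doob's constant $q$ (see \cite{CHMNW}, and also \cite{Mad}). We show that for $M^*$ the power function gives the exact norm when $p$ is near $1$, and that the two candidates together do not account for all $p$ and $d$.

\subsection{Main results}
\begin{theorem}\label{thm-1}
For every $d\geq1$ there is $p_d>1$ such that, for $1<p\leq p_d$,
$$\|R_j^*f\|_{L^p}\leq\lambda_{p,d}\|R_jf\|_{L^p},\qquad f\in L^p(\R^d),$$
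and the constant $\lambda_{p,d}$ is the best possible.
\end{theorem}

\begin{theorem}\label{thm-2}
There is an absolute constant $C$ such that, for all $1<p<\infty$ and $d\geq1$,
$$\max\{q,\lambda_{p,d}\}\leq C_{p,d}\leq C\left(q+\frac{q^2}d\right).$$
\end{theorem}

Together these theorems identify the optimal dimension-free constant near $p=1$.

\begin{corollary}\label{cor-1}
There is an absolute $p_0>1$ such that, for $1<p\leq p_0$,
$$\sup_{d\geq2}C_{p,d}=\lambda_{p,2}=\frac{q^2}{4\pi}+O(q)$$
and
$$\sup_{d\geq1}C_{p,d}=\lambda_{p,1}=\frac1{\pi^2}\int_\R\log\left|\frac{1+y}{1-y}\right|\frac{\mathrm{d}y}{y\,|1-y|^{1/p}}=\frac{2q^2}{\pi^2}+O(q).$$
\end{corollary}

One might expect the lower bound in Theorem \ref{thm-2} to be an equality for all $p$ and $d$. This is false.

\begin{theorem}\label{thm-3}
For every sufficiently large $d$ there is $p$, with $q>d^{5/4}$, such that $C_{p,d}>\max\{q,\lambda_{p,d}\}$.
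\end{theorem}

\begin{remark}
By Theorem \ref{thm-3}, the number $p_d$ must tend to $1$ as $d\to\infty$. We do not compute $p_d$, and we make no claim about the exact value of $C_{p,d}$ for $p>p_d$.
\end{remark}

The auxiliary lemmas are in Section \ref{sec-2}, the proofs of the main results in Section \ref{sec-3}, and the calculations with the series \eqref{series} in the Appendix.

\section{Preliminaries}\label{sec-2}
Until the end of the proof of Theorem \ref{thm-1}, functions are nonnegative, and $C,c>0$ depend only on $d$ unless a subscript indicates more.

\subsection{The kernel}
Let $\psi(x)=(1+|x|)^{-d-1}$. We check in the Appendix that
\begin{equation}\label{split}
\phi(r)=b\log_+\frac1{|1-r|}+\phi_0(r),\qquad|\phi_0(r)|+\frac{|\phi_0(\tau r)-\phi_0(r)|}{|\tau-1|^{1/2}}\leq\frac C{(1+r)^{d+1}}
\end{equation}
for $\frac12\leq\tau\leq2$. When $x$ is understood, we write
$$D_t=D_t(y)=\big||x-y|-t\big|.$$
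Note that $D_{|x|}(y)\leq|y|$. By \eqref{split},
\begin{equation}\label{kernel}
\left|\varphi_t(x-y)-bt^{-d}\log_+(t/D_t)\right|\leq C\psi_t(x-y).
\end{equation}

A sphere meets a ball $B$ of radius $r$ in area at most $Cr^{d-1}$, so
\begin{equation}\label{shell}
\int_BD_t^{-3/4}\dd y\leq Cr^{d-3/4}.
\end{equation}
For $y,z\in B_R$ and $s>0$ we have
\begin{equation}\label{slab}
\left|\left\{x\in B_R:\big||x-y|-|x-z|\big|<s|y-z|\right\}\right|\leq CsR^d,
\end{equation}
because this set lies in a slab of width $4sR$.

For $s,G\geq0$ and $\theta>0$, either $G\leq2\log_+(s/\theta)$ or $s\leq\theta e^{G/2}$. This gives the following form of Young's inequality:
\begin{equation}\label{young}
sG\leq s\min\{G,2\log_+(s/\theta)\}+C\theta(e^G-1)^{3/4}.
\end{equation}
From \eqref{kernel}, \eqref{shell} and \eqref{young} we get
\begin{equation}\label{M1}
M^tf(x)\leq C\theta+C\psi_t*f(x)+\frac C{t^d}\int_{B(x,2t)}f\min\left\{\log_+\frac t{D_t},2\log_+\frac f\theta\right\}\dd y.
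\end{equation}
Put $L_\theta(s)=s\log_+(s/\theta)$. Since $s\leq e\theta+L_\theta(s)$, it follows that
\begin{equation}\label{M2}
M^tf\leq C\theta+C\psi_t*L_\theta(f)\leq C\theta+C\mathcal{M}(L_\theta(f)).
\end{equation}

\subsection{The operator $T$}
Let $\mathrm{d}\nu=|x|^{-d}\dd x$ and
$$\Pi(x,y)=\lambda^{-1}|x|^{d/p}\varphi_{|x|}(x-y)|y|^{d/q},\qquad\Pi\xi(x)=\int\Pi(x,y)\xi(y)\dd\nu(y).$$
If $F=|x|^{-d/p}\xi$, then $TF=\lambda|x|^{-d/p}\Pi\xi$. The inversion $x=z/|z|^2$ preserves $\nu$ and gives
\begin{equation}\label{inversion}
\Pi(x,e_1)=\lambda^{-1}\varphi(e_1-z)|z|^{d/q}.
\end{equation}
By rotation and dilation invariance, $\Pi$ therefore has $\nu$-integral $1$ in each variable. With $\beta(s,t)=s^p-t^p-pt^{p-1}(s-t)\geq0$ we obtain
\begin{equation}\label{gap}
\int F^p-\lambda^{-p}\int(TF)^p=\iint\beta\big(\xi(y),\Pi\xi(x)\big)\Pi(x,y)\dd\nu(y)\dd\nu(x).
\end{equation}

The right side can only increase if $\Pi\xi(x)$ is replaced by $\xi(x)$. Take $\xi_\tau(x)=e^{-\tau|\log|x||}$. The law of $|\log(|y|/|x|)|$ under $\Pi(x,y)\dd\nu(y)$ does not depend on $x$ and has an exponential moment. So \eqref{gap} is at most $C_p\tau^2\int\xi_\tau^p\dd\nu$ for small $\tau$, while $\int\xi_\tau^p\dd\nu=2d\omega/(p\tau)$. Hence
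\begin{equation}\label{almost}
\lim_{\tau\to0}\int\big(\xi_\tau^p-(\Pi\xi_\tau)^p\big)\dd\nu=0,\qquad C_{p,d}\geq\|T\|_{L^p\to L^p}=\lambda.
\end{equation}

\begin{lemma}\label{lem-linear}
Let $c_0>0$, $F\in L^p$ and $E=\{y:|y|^dF(y)\geq c_0\int_{B_{|y|}}F\}$. If $q\geq q(d,c_0)$, then
$$\int(TF)^p\leq\lambda^p\int F^p-c\,q\log q\int_EF^p.$$
\end{lemma}

\begin{proof}
Let $\xi=|x|^{d/p}F$. Fix $x$, put $\bar\xi=\Pi\xi(x)$, and let
$$E_x=E\cap\{e^{-2q}<|y|/|x|<e^{-q}\},\qquad G_x=\{e^{-3q}<|y|/|x|<e^{-2q}\}.$$
On both sets $\Pi(x,y)\geq c/q$, by \eqref{kernel} and \eqref{asym}. On $E'=E_x\cap\{\xi\geq\sqrt q\,\bar\xi\}$ we have
$$\beta(\xi,\bar\xi)\geq(1-pq^{-\eps/2})\xi^p\geq c\,\frac{\log q}q\,\xi^p.$$

Suppose that $E''=E_x\setminus E'$ is not empty. Every $y\in E''$ satisfies
$$\sqrt q\,\bar\xi>\xi(y)\geq c_0e^{-2d}\int_{e^{-3q}|x|<|z|<|y|}\xi(z)\dd\nu(z).$$
Hence $\int_{E''\cup G_x}\xi\dd\nu\leq C_{c_0}\sqrt q\,\bar\xi$, and so $\int_{E''}\xi^p\dd\nu\leq C_{c_0}\sqrt q\,\bar\xi^p$. Since $\nu(G_x)=d\omega q$, we also have $\xi\leq\bar\xi/2$ on at least half of $G_x$. There $\beta(\xi,\bar\xi)\geq c\bar\xi^p/q$, so $\int_{G_x}\beta(\xi,\bar\xi)\dd\nu\geq c\bar\xi^p$.

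Thus, for large $q$, the inner integral in \eqref{gap} is at least $cq^{-2}\log q\int_{E_x}\xi^p\dd\nu$. Integration in $x$ produces a factor $d\omega q$, and $\lambda^p\geq cq^2$.
\end{proof}

\subsection{Logarithmic potentials of spheres and of points}
For a given $f$, put
$$P_z(r)=\int f(y)\log_+\frac r{|y-z|}\dd y.$$
The next lemma says that, for most centres $x$, no sphere collects much more potential than a single point does.

\begin{lemma}\label{lem-sphere}
Let $K\geq1$, and let $\mu$ be a finite measure on $B_R\times(0,\infty)$ with $\mathrm{d}\mu\leq f(y)\dd y\dd s/s$. There is a function $\mathcal{E}\geq0$ with $\int_{B_R}\mathcal{E}\leq CK^{-1/2}R^d\|\mu\|$ such that, for all $x\in B_R$ and $t,r>0$,
$$\mu\{(y,s):|y|<r,\ D_t(y)<s<r\}\leq\sup_{|z|\leq r}P_z(Kr)+\mathcal{E}(x).$$
\end{lemma}

\begin{proof}
Let $\mathcal{E}(x)^2$ be twice the $\mu\otimes\mu$-measure of the set of pairs $(y,s),(z,s')$ with $\big||x-y|-|x-z|\big|<2|y-z|/K$. The bound on $\int\mathcal{E}$ follows from \eqref{slab} and the Cauchy--Schwarz inequality.

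Let $\mathcal{D}$ be the set in the statement, $S=\mu(\mathcal{D})$, and $\bar P$ the supremum. Put $S(s')=\mu(\mathcal{D}\cap\{s>s'\})$. Fix $(z,s')\in\mathcal{D}$. The points $(y,s)\in\mathcal{D}$ with $|y-z|\leq Ks$ have measure at most $P_z(Kr)\leq\bar P$. Every other point of $\mathcal{D}$ with $s>s'$ satisfies $\big||x-y|-|x-z|\big|<2s<2|y-z|/K$. Since $S(\cdot)$ is continuous,
\[
\mathcal{E}(x)^2\geq2\int_{\mathcal{D}}(S(s')-\bar P)_+\dd\mu(z,s')=2\int_0^S(\sigma-\bar P)_+\dd\sigma=(S-\bar P)_+^2.\qedhere
\]
\end{proof}

\subsection{Localization}
A {\it partition} is a family $\chi_i\geq0$ with $\sum_i\chi_i^p=1$. One obtains partitions by normalizing Lipschitz partitions of unity in $\ell^p$. The idea comes from the IMS localization formula for Schr\"odinger operators \cite{CFKS}.

\begin{lemma}\label{lem-local}
Let $d\eps\leq\frac12$, $0<t\leq r$ and $\theta>0$. Suppose that at most two members of a partition are nonzero at $x$, and that they satisfy $|\chi_i(x)-\chi_i(y)|\leq C|x-y|/r$ for all $y$. If $\psi_r*f(x)\leq C\theta$ and $\int_{B(x,2r)}L_\theta(f)\leq q^2\theta r^d$, then
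$$(M^tf(x))^p\leq\sum_{\chi_i(x)>0}\big(M^*(\chi_if)(x)\big)^p+C\theta^p+\frac{C\theta^\eps}{r^{1/2}}\int_{B(x,2r)}\frac{L_\theta(f(y))}{|x-y|^{d-1/2}}\dd y.$$
\end{lemma}

\begin{proof}
Let $u=M^tf(x)$ and $\Delta=\int\varphi_t(x-y)\min\{1,|x-y|/r\}f(y)\dd y$. Then $\chi_i(x)u\leq M^t(\chi_if)(x)+C\Delta$. So $u^p=\sum(\chi_i(x)u)^p$ exceeds the sum in the statement by at most $Cu^\eps\Delta$.

Outside $B_{2r}$ we have $\varphi_t\leq C(t/r)\psi_r$. Hence \eqref{M2}, applied to $f\one_{B(x,2r)}$, gives $u\leq Cq^2\theta(r/t)^d$, and so $u^\eps\leq C\theta^\eps(r/t)^{1/2}$. The proof of \eqref{M2} also gives
$$\Delta\leq C\theta\frac tr+C\int_{B(x,2r)}\psi_t(x-y)\frac{t+|x-y|}r\big(\theta+L_\theta(f)\big)\dd y.$$
It remains to use $\psi_t(z)(t+|z|)\leq t^{1/2}|z|^{1/2-d}$.
\end{proof}

\section{Proofs of the main results}\label{sec-3}
\subsection{Proof of Theorem \ref{thm-1}}
Let $W(v)=1-(1+\frac v2)e^{-v}$, which increases from $0$ to $1$ on $[0,\infty)$. For $a>0$ define
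$$\Phi_a(s)=s^p\,W\left(\eps\log_+\frac sa\right),\qquad I_a(f)=\int_{\{M^*f>Aa\}}(M^*f)^p,$$
where $A=A(d)\geq1$ is fixed in Section \ref{sec-ind}. Then
\begin{equation}\label{Phi}
\Phi_a(s)=s^p-a^\eps s\left(1+\frac\eps2\log\frac sa\right)\qquad(s\geq a).
\end{equation}
Moreover, $\Phi_a(s)$ decreases in $a$, and $\Phi_a(\chi s)\leq\chi^p\Phi_a(s)$ for $0\leq\chi\leq1$. Consider the statement
\begin{equation}\tag{$\mathcal{H}_N$}
I_a(f)\leq\lambda^p\int\Phi_a(f)\quad\text{whenever $f$ has compact support and $0\leq f\leq Na$.}
\end{equation}

\begin{proposition}\label{prop-ind}
If $q\geq q(d)$, then $(\mathcal{H}_N)$ implies $(\mathcal{H}_{2N})$ for every $N\geq1$.
\end{proposition}

The statement $(\mathcal{H}_1)$ is trivial, because $\int\varphi=1$. So Proposition \ref{prop-ind} gives $I_a(f)\leq\lambda^p\int f^p$ for all $a>0$ and all bounded $f$ with compact support. Letting $a\to0$ and using monotone convergence, we get $C_{p,d}\leq\lambda$. The reverse inequality is \eqref{almost}. \qed

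\medskip

The main step towards Proposition \ref{prop-ind} concerns a function with small mass and a high peak of potential. For such a function the desired inequality holds with room to spare.

\begin{proposition}\label{prop-peak}
There is $P_*=P_*(d)$ with the following property. Let $\Lambda>0$ and $q\geq q(d,\Lambda)$, and assume $(\mathcal{H}_N)$. Let $0\leq f\leq2N$ vanish outside $B_1$, with $\int f(q+\log_+f)\leq\Lambda$. Suppose that $z\mapsto\int f(y)\log\frac1{|y-z|}\dd y$ attains its maximum at $0$, and that this maximum is at least $P_*$. Then
$$\int_{B_4}(M^*f)^p\leq\lambda^p\int\Phi_1(f)-q.$$
\end{proposition}

\subsection{Proof of Proposition \ref{prop-peak}}
We cut $f$ at a radial height $\Theta$ and flatten what lies above it, obtaining a function $F$. Small radii are handled by $(\mathcal{H}_N)$, and large radii by comparison with $TF$. All errors involve only the part of $f$ above $\Theta$.

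We choose a large $K$, then a small $\eta$, then a large $P_*$, all depending only on $d$. Finally $q$ is taken large, and $o(1)$ refers to $q\to\infty$. None of these choices depends on $N$ or $f$. A constant $C_\eta$ may also depend on $K$.

\medskip\noindent{\it Step 1. The height $\Theta$.}
Put
$$m(r)=\int_{B_r}f,\qquad P(r)=P_0(r),\qquad\theta(r)=\frac{\eta P(r)}{2\omega r^d}.$$
Then $rP'(r)=m(r)$, $P(1)\geq P_*$ and $m(1)\leq\Lambda/q$. Consider the conditions
\begin{equation}\label{regular}
m(r)\leq\eta P(r),\qquad\int_{B_r}L_{\theta(r)}(f)\leq qP(r).
\end{equation}
Both are strict for $r\geq1$. Indeed, there $\theta(r)\geq r^{-d}$, so the integral is at most $\Lambda+d\,m(1)\log r\leq\Lambda+dP(r)$.

Let $(\rho,\infty)$ be the largest half-line on which both are strict. On it $r^{-\eta}P(r)$ decreases. Since $P(r)=O(r^d)$ as $r\to0$, we have $0<\rho<1$ and $P(\rho)>0$, and one of the conditions \eqref{regular} is an equality at $\rho$. For $\rho\leq r\leq s$,
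\begin{equation}\label{slow}
P(r)\leq P(s)\leq\Big(\frac sr\Big)^\eta P(r),\qquad\int f\min\Big\{1,\frac r{|y|}\Big\}\dd y\leq2\eta P(r),
\end{equation}
the last integral being $r\int_r^\infty m(s)s^{-2}\dd s$. Also $-d\leq r\theta'(r)/\theta(r)\leq-\frac12$ for $r\geq\rho$.

Since $\log\frac1s=\log_+\frac rs-\log\max\{s,r\}$, maximality at $0$ and \eqref{slow} give
\begin{equation}\label{localmax}
P_z(r)\leq P(r)+\int f\log\frac{\max\{|y-z|,r\}}{\max\{|y|,r\}}\dd y\leq(1+2\eta)P(r)
\end{equation}
whenever $r\geq\rho$ and $|z|\leq r$.

Set
$$\br y=\max\{|y|,\rho\},\qquad\Theta(y)=\theta(\br y),\qquad w=\frac{\Theta^\eps-1}\eps,$$
$$g=f\one_{\{f>\Theta\}},\quad\ell=L_\Theta(f),\quad X=\int\Theta^\eps g,\quad Y=\int\Theta^\eps\ell,\quad Z=\int w\ell.$$
On $B_8$ we have $\Theta\geq c\eta P_*\geq e$. Since $\Theta^\eps=\eps w+1$ and $w\geq\log\Theta$,
\begin{equation}\label{YZ}
Y\leq\Big(\eps+\frac1{\log(c\eta P_*)}\Big)Z.
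\end{equation}
Since $\int_{B_\rho}(f-g)\leq\eta P(\rho)/2$, either equality at $\rho$ implies
\begin{equation}\label{terminal}
P(\rho)\leq\int_{B_\rho}\Big(\frac2\eta\,g+\frac1q\,\ell\Big)=o(1).
\end{equation}
Finally, for $y\in B_1$,
\begin{equation}\label{weights}
\begin{gathered}
\int_{|x|\leq2K\br y}\Theta(x)^\eps\dd x\leq C_K\br y^d\Theta(y)^\eps,\\
\int_{B_8}\Theta(x)^\eps\psi_{\br x}(y)\dd x\leq Cw(y)\leq Cq\Theta(y)^\eps.
\end{gathered}
\end{equation}
To see this, use $\Theta(x)^\eps\leq\Theta(y)^\eps(\br y/|x|)^{1/2}$ and $\psi_{\br x}(y)\leq\br y^{-d}$ when $|x|\leq\br y$. For the other $x$, use the monotonicity of $\theta$ and
$$\int_{\br y}^8\theta(s)^\eps\frac{\mathrm{d}s}s\leq2\int_1^{\Theta(y)}\tau^{\eps-1}\dd\tau=2w(y).$$

\medskip\noindent{\it Step 2. The function $F$.}
Let $r_k=2^k\rho$, $\Omega_0=B_\rho$, and $\Omega_k=B_{r_k}\setminus B_{r_{k-1}}$ for $k\geq1$. The number $h_k=\eta P(r_k)/|\Omega_k|$ is comparable to $\Theta$ on $\Omega_k$. By \eqref{regular} there are sets $E_k\subset\Omega_k$ with $h_k|E_k|=\int_{\Omega_k}g$. Put
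$$F=f-g+\sum_kh_k\one_{E_k}.$$
Then $F$ vanishes outside $B_2$, $F\leq C\Theta$, and $F$ and $f$ have the same mass on each $\Omega_k$.

On $E_k$ we have $F^p-(f-g)^p\leq pF^\eps h_k\leq(1+C/q)h_k\inf_{\Omega_k}\Theta^\eps$. Hence
$$\int F^p\leq\int f\min\{f,\Theta\}^\eps+CX/q.$$
For $y\in E_k$ we have $\int_{B_{|y|}}F\leq Ch_k|y|^d\leq C|y|^dF(y)$. Also $\sum_k\int_{E_k}F^p\geq cX$. So Lemma \ref{lem-linear} yields
\begin{equation}\label{F1}
\int_{\R^d}(TF)^p\leq\lambda^p\int f\min\{f,\Theta\}^\eps-c\,(q\log q)X.
\end{equation}

Next, $\int F\log\frac1{|y|}\geq\int f\log\frac1{2\br y}=P(1)-P(\rho)-m(1)\log2$. By \eqref{kernel} and \eqref{terminal}, for $|x|\geq4$,
$$TF(x)\geq b|x|^{-d}\big(m(1)\log|x|+\tfrac34P(1)\big)\geq|x|^{-d}.$$
Therefore
$$\int_{|x|>4}(TF)^p\geq\int_{|x|>4}|x|^{-d\eps}\,TF\geq4^{-d\eps}\frac{\kappa_d}{\eps^2}\big(m(1)+\tfrac34d\eps P(1)\big).$$
We have $\lambda^p=(1+o(1))\kappa_d\eps^{-2}$ and $m(1)\leq\Lambda\eps$. Also $\int f\log\Theta\leq(d+o(1))P(1)$, because $\Theta(y)\leq CP(1)|y|^{-d}$ on $B_1$. If $\kappa_ddP_*\geq5$, it follows that
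\begin{equation}\label{F2}
\int_{|x|>4}(TF)^p\geq\lambda^p\int f\Big(1+\frac\eps2\log\Theta\Big)+q.
\end{equation}
By \eqref{Phi},
$$\Phi_1(f)-\Phi_\Theta(f)\geq f\min\{f,\Theta\}^\eps-f\Big(1+\frac\eps2\log\Theta\Big)+\frac{\eps^2}2w\ell,$$
with equality where $f>\Theta$. Subtracting \eqref{F2} from \eqref{F1}, we conclude that
\begin{equation}\label{step2}
\int_{B_4}(TF)^p\leq\lambda^p\int\big(\Phi_1(f)-\Phi_\Theta(f)\big)-c\,(q\log q)X-\frac{\kappa_d}3Z-q.
\end{equation}

\medskip\noindent{\it Step 3. Small radii.}
By \eqref{slow},
\begin{equation}\label{poisson}
\psi_t*f(x)\leq C\theta(8t)\leq C\Theta(x)\qquad(t\geq\br x/8).
\end{equation}
Let $r=\br x/8$ and $u_1(x)=\sup_{t\leq r}M^tf(x)$. On $B(x,2r)$ we have $\Theta\leq2^d\Theta(x)$. So \eqref{M2} and \eqref{poisson} give
$$u_1(x)\leq C\Theta(x)+C\mathcal{M}(\ell\one_{B(x,2r)})(x).$$
If $x\in\Omega_k$, then $B(x,2r)$ meets only $\Omega_k$ and $\Omega_{k\pm1}$. Apply the weak type $(1,1)$ inequality on each $\Omega_k$. For a suitable $C_1=C_1(d)$, the set $V=\{u_1>C_1\Theta\}$ then satisfies $\int_V\Theta^p\leq CY$.

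Take a partition with $\chi_k=0$ outside $\Omega_k\cup\Omega_{k+1}$ and $|\nabla\chi_k|\leq C/r_k$. Let $a_k=\sup_{\Omega_k\cup\Omega_{k+1}}\Theta$. If $\chi_kf\not\equiv0$, then $a_k\geq2$, so $(\mathcal{H}_N)$ applies to $\chi_kf$ and $a_k$. By \eqref{regular} and \eqref{poisson}, Lemma \ref{lem-local} applies at $x$ with $\theta=2^d\Theta(x)$. Integrating its conclusion over $V$, we get
\begin{equation}\label{step3}
\int_Vu_1^p\leq\sum_kI_{a_k}(\chi_kf)+C\int_V\Theta^p+CY\leq\lambda^p\int\Phi_\Theta(f)+CY.
\end{equation}

\medskip\noindent{\it Step 4. Large radii.}
Write $R=\br x$ and
$$u_2(x)=\max\Big\{C_1\Theta(x),\sup_{t>R/8}M^tf(x)\Big\},\qquad H(x)=\int_{\br y\geq R/(2K)}\frac{\ell(y)}{\br y^d}\dd y.$$
Let $t>R/8$, so that $B(x,2t)\subset B_{10t}$. Formula \eqref{M1} with $\theta=\theta(10t)$, together with \eqref{regular} and \eqref{poisson}, gives $u_2\leq q^2\Theta$. Hence
\begin{equation}\label{convex}
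u_2^p\leq(TF)^p+C\Theta^\eps(u_2-TF)_+.
\end{equation}

\smallskip\noindent{\it Case (a): $R\leq K\rho$ or $|t-R|\geq R/K$.}
Every $y$ with $\br y<R/(2K)$ has $D_t\geq t/(4K)$; if $R\leq K\rho$, there is no such $y$. For the other $y$ we have $\Theta(y)\leq(2K)^d\Theta(x)$. So \eqref{M1} with $\theta=(2K)^d\Theta(x)$ gives
\begin{equation}\label{casea}
M^tf(x)\leq C_K\Theta(x)+CH(x).
\end{equation}
If $R>K\rho$, then $R=|x|$, and by \eqref{kernel} and \eqref{regular},
$$Tf(x)\geq R^{-d}\big(bP(R)-Cm(R)\big)\geq c\,\Theta(x)/\eta.$$
For small $\eta$ this dominates both $C_K\Theta(x)$ and $C_1\Theta(x)$.

\smallskip\noindent{\it Case (b): $R=|x|>K\rho$ and $\delta=|t-R|<R/K$.}
Put $r=K\max\{\delta,\rho\}\leq R$. By \eqref{slow},
$$(\delta/R)P(R)\leq P(r)/K,\qquad(\delta/R)^{1/2}P(R)\leq P(r).$$
Since $L_{\theta(R)}(f)\leq\ell+d\,f\log_+(R/|y|)$, formula \eqref{M1} gives $R^dTf(x)\leq CP(R)+C\int_{B_{4R}}\ell$. Using these bounds with \eqref{split} and \eqref{slow}, we obtain
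\begin{equation}\label{caseb}
t^d\big(M^tf(x)-Tf(x)\big)\leq bJ+C\Big(\eta+\frac1K\Big)P(r)+\frac CK\int_{B_{4R}}\ell,
\end{equation}
where
$$J=\int_{B_{4R}}f\Big(\log_+\frac R{D_t}-\log_+\frac R{D_R}\Big)\dd y.$$
Let $J_1$ and $J_2$ be the parts of $J$ from $|y|\geq r$ and from $|y|<r$.

In $J_1$ the bracket is at most $G=\log(1+\delta/D_t)$. If $D_t\geq\delta$, then $fG\leq g+\Theta(\delta/D_t)^{3/4}$. If $D_t<\delta$, then $D_R<2\delta\leq2|y|/K$, and \eqref{young} gives $fG\leq2\ell+C\Theta(\delta/D_t)^{3/4}$. By \eqref{shell} and \eqref{slow},
$$\int_{|y|\geq r}\Theta\Big(\frac\delta{D_t}\Big)^{3/4}\dd y\leq C\eta\sum_{i\geq0}2^{-3i/4}P(2^ir)\leq C\eta P(r).$$
Thus
\begin{equation}\label{J1}
J_1\leq C\eta P(r)+\int_{B_{4R}}\big(g+2\ell\one_{\{D_R<2|y|/K\}}\big)\dd y.
\end{equation}

Since $D_R\leq|y|$, we have $J_2\leq\int_{B_r}f\log_+(r/D_t)\dd y-P(r)$. If $\br y<r/(2K)$, then $\delta=r/K$ and $D_t\geq r/(2K)$. For the other $y\in B_r$,
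$$\log_+\frac r{D_t}\leq\log(2K)+\log_+\frac{\br y}{D_t},\qquad\Theta(y)\leq(2K)^d\theta(r).$$
So \eqref{young}, \eqref{shell} and \eqref{regular} give $J_2\leq S-(1-C_K\eta)P(r)$, where
$$S=\int_{B_r}f\min\Big\{\log_+\frac{\br y}{D_t},2\log_+\frac f\Theta\Big\}\dd y\leq2\int_{B_R}\ell.$$
For $x\in\Omega_k$, apply Lemma \ref{lem-sphere} to the restriction of $f(y)\dd y\dd s/s$ to the set
$$\{(y,s):|y|<r_k,\ \br y(\Theta/f)^2<s<\br y\}.$$
Its mass is $2\int_{B_{r_k}}\ell$. Together with \eqref{localmax}, the lemma gives
\begin{equation}\label{S}
S\leq(1+2\eta)K^\eta P(r)+\mathcal{E}(x),\qquad\int_{\Omega_k}\mathcal{E}\leq CK^{-1/2}r_k^d\int_{B_{r_k}}\ell.
\end{equation}
Take $\eta$ so small that $C_K\eta\leq1/K$ and $(1+2\eta)K^\eta\leq1+1/K$. The terms containing $S$ and $P(r)$ in \eqref{caseb}, \eqref{J1} and the bound for $J_2$ then add up to at most $b$ times
$$S-\Big(1-\frac CK\Big)P(r)\leq\frac CKS+\mathcal{E}(x)\leq\frac CK\int_{B_R}\ell+\mathcal{E}(x).$$

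\smallskip
It remains to replace $Tf$ by $TF$ when $|x|>K\rho$. On each $\Omega_i$,
$$0\leq\log_+\frac R{D_R}-\log_+\frac R{r_i}\leq\one_{B_{4R}}(y)\log\frac{2\br y}{D_R}.$$
Moreover, $f-F$ has integral zero on $\Omega_i$, the kernel $\psi_R$ is comparable to a constant there, and $\int g\log(\br y/|y|)\leq P(\rho)$. With \eqref{kernel} and the two cases above, we find for $|x|>K\rho$ that
\begin{align*}
u_2(x)-TF(x)\leq{}&CH(x)+C\int\psi_R\,g+CR^{-d}\big(P(\rho)+\mathcal{E}(x)\big)\\
&+CR^{-d}\int_{B_{4R}}\Big(g\log\frac{|y|}{D_R}+\frac\ell K+\ell\one_{\{D_R<2|y|/K\}}\Big)\dd y.
\end{align*}
Fix $y\in B_{4r_k}$. By \eqref{slab} with $z=0$, the mean over $x\in\Omega_k$ of $\log(|y|/D_{|x|})$ is at most $C$, and that of the indicator is at most $C/K$. Using also \eqref{terminal} and \eqref{S}, we get
$$\int_{\Omega_k\setminus B_{K\rho}}(u_2-TF-CH)_+\leq C\int_{\Omega_k}\int\psi_{\br x}(y)\Big(\frac{g(y)}\eta+\frac{\ell(y)}{\sqrt K}\Big)\dd y\dd x.$$
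Multiply by $\Theta^\eps$, which is comparable to a constant on $\Omega_k$. Then sum over the $\Omega_k$ that meet $B_4$, and apply \eqref{weights}. On $B_{K\rho}$ use \eqref{casea} and
$$\int_{B_{K\rho}}\Theta^p\leq K^d\theta(\rho)^\eps P(\rho)\leq C_\eta(X+Y),$$
which follows from \eqref{terminal}. Since $\int\Theta^\eps H\leq C_KY$ by \eqref{weights}, inequality \eqref{convex} yields
\begin{equation}\label{step4}
\int_{B_4}u_2^p\leq\int_{B_4}(TF)^p+C_\eta(qX+Y)+CK^{-1/2}Z.
\end{equation}

\medskip\noindent{\it Step 5. Conclusion.}
We have $(M^*f)^p\leq u_1^p\one_V+u_2^p$. Adding \eqref{step2}, \eqref{step3} and \eqref{step4} gives
$$\int_{B_4}(M^*f)^p\leq\lambda^p\int\Phi_1(f)-q+(C_\eta-c\log q)qX+C_\eta Y+\Big(\frac C{\sqrt K}-\frac{\kappa_d}3\Big)Z.$$
The number $K$ is chosen so that $C/\sqrt K\leq\kappa_d/6$. By \eqref{YZ}, $C_\eta Y\leq\kappa_dZ/6$ when $P_*$ and $q$ are large. The coefficient of $X$ is negative for large $q$. \qed

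\subsection{Proof of Proposition \ref{prop-ind}}\label{sec-ind}
By homogeneity we may take $a=1$ and $f\leq2N$. Now put
$$u=M^*f,\quad U=\{u>A\},\quad g=f\one_{\{f>2\}},\quad\ell=L_1(g),\quad h=qg+\ell.$$
By \eqref{M2}, $u\leq2+M^*g\leq C+C\mathcal{M}\ell$. If $A$ is large, then $u\leq C\mathcal{M}\ell$ on $U$. Since $\eps\leq\frac12$, the weak type $(1,1)$ inequality gives
\begin{equation}\label{kolm}
|U|\leq\int_Uu^\eps\leq C\int h.
\end{equation}
The derivative $W'(v)=\frac12(1+v)e^{-v}$ decreases, so $\Phi_1(s)-\Phi_2(s)\geq c\eps s(1+\eps\log s)$ for $s>2$. By $(\mathcal{H}_N)$,
$$I_1(f)\leq I_2(f)+C|U|\leq\lambda^p\int\Phi_1(f)-c\int h+C|U|.$$
We may therefore assume that $|U|>0$ and
\begin{equation}\label{hard}
\int h\leq C|U|.
\end{equation}

\medskip\noindent{\it Step 1. Finding peaks.}
Let $Q_i$, with sides $l_i$, be the Calder\'on--Zygmund cubes of $h$ at a height $\Sigma$. By \eqref{hard} we can choose $\Sigma=\Sigma(d)$ so that
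$$U'=U\setminus\Big(\{\mathcal{M}h>\Sigma\}\cup\bigcup_i3Q_i\Big)$$
has measure at least $|U|/2$. For $q>\Sigma$ we have $g=0$ a.e.\ outside the cubes.

Let $x\in U'$. Then $\psi_t*g(x)\leq C\Sigma/q\leq1$ for all $t$. If $A$ is large in terms of the constant in \eqref{M1}, there is $t$ with
\begin{equation}\label{big}
\int_{B(x,2t)}g\min\{\log_+(t/D_t),2\log_+g\}\dd y\geq2t^d.
\end{equation}
Every cube meeting $B(x,2t)$ has $l_i\leq2t$. Consider the cubes with $l_i<\sigma t$, where $\sigma$ is small. Their points with $D_t\geq\sigma t$ contribute at most $C\Sigma q^{-1}\log(1/\sigma)t^d$ to \eqref{big}. Those cubes which meet $\{D_t<\sigma t\}$ lie in $\{D_t<C\sigma t\}$, so they contribute at most $C\Sigma\sigma t^d$. Fix $\sigma=\sigma(d)$ so that the total is at most $t^d$ for large $q$.

At most $C$ cubes remain. So for some $Q_i$ meeting $B(x,2t)$, with $\sigma t\leq l_i\leq2t$, the part of \eqref{big} over $Q_i$ is at least $c_1|Q_i|$, where $c_1=c_1(d)$. Let $U_i$ be the set of $x\in U'$ for which this happens with $Q_i$.

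Choose $R_i=Cl_i\geq l_i/\sigma$ so that the ball $B_i^*$ of radius $R_i$ concentric with $Q_i$ contains $Q_i\cup U_i$. Apply Lemma \ref{lem-sphere} in $B_i^*$, with $K=q$ and $r=R_i$, to the restriction of $g(y)\dd y\dd s/s$ to
$$\{(y,s):y\in Q_i,\ l_i/(2g(y)^2)<s<R_i\}.$$
This measure has mass at most $C|Q_i|$. Writing $P^i$ for the potentials of $g\one_{Q_i}$, we get
$$c_1|Q_i|\leq\sup_{z\in B_i^*}P_z^i(qR_i)+\mathcal{E}_i(x)\quad(x\in U_i),\qquad\int_{B_i^*}\mathcal{E}_i\leq Cq^{-1/2}|Q_i|^2.$$
Call $i$ {\it good} if $U_i\neq\emptyset$ and $P^i_{z_i}(qR_i)>c_1|Q_i|/2$ for some $z_i\in B_i^*$. For all other $i$ we have $|U_i|\leq Cq^{-1/2}|Q_i|$. Since $\sum|Q_i|\leq C|U|$ and the $U_i$ cover $U'$, the good cubes have total measure at least $c|U|$.

Let $i$ be good. As $\int_{Q_i}g\leq C|Q_i|/q$, we have $P^i_{z_i}(\tau l_i)\geq c_1|Q_i|/4$ for any fixed $\tau>0$, once $q$ is large. Choose $\tau=\tau(d)$ so that $s_i=\tau l_i$ satisfies the first of the inequalities
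\begin{equation}\label{balls}
P^i_{z_i}(s_i)\geq P_*(4s_i)^d,\qquad\int_{B(z_i,r)}h\leq Cr^d\quad(r\geq s_i).
\end{equation}
The second holds because $\mathcal{M}h\leq\Sigma$ at a point of $U_i$. By Vitali's lemma we may keep finitely many good indices $i\geq1$ such that the balls $B(z_i,4s_i)$ are disjoint and $\sum s_i^d\geq c|U|$.

\medskip\noindent{\it Step 2. Localization to the peaks.}
Take a partition $\chi_0,\chi_1,\dots$ such that, for $i\geq1$, we have $\chi_i=1$ on $B(z_i,s_i)$, $\chi_i=0$ outside $B(z_i,2s_i)$, and $|\nabla\chi_i|+|\nabla\chi_0|\leq C/s_i$ on $B(z_i,4s_i)$.

Projection onto a closed ball decreases the distance to each of its points. So the logarithmic potential of $\chi_ig$ attains its maximum at a point $z_i'$ with $|z_i'-z_i|\leq2s_i$. Rescale $B(z_i',4s_i)$ to $B_1$. By \eqref{balls}, Proposition \ref{prop-peak} applies with $\Lambda=\Lambda(d)$, and gives
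\begin{equation}\label{gain}
\int_{B(z_i,3s_i)}(M^*(\chi_ig))^p\leq\lambda^p\int\Phi_1(\chi_ig)-qs_i^d.
\end{equation}

If $x\in B(z_i,3s_i)$ and $t\leq s_i$ for some $i$, we estimate $M^tg(x)$ by Lemma \ref{lem-local} with $r=s_i$ and $\theta=1$. By \eqref{balls}, the integral of the error terms over $B(z_i,3s_i)$ is at most $Cs_i^d$.

For all other $(x,t)$, the function $\psi_t(x-\cdot)$ is comparable to a constant on each $B(z_i,2s_i)$. Then \eqref{M2} and \eqref{balls} give
$$M^t((1-\chi_0)g)(x)\leq C+C\sum_i\int_{B(z_i,2s_i)}\psi_t(x-y)\dd y\leq C.$$
Also $M^t(f-g)\leq2$. These bounded errors change $u^p$ by at most $Cu^\eps$. Integrate over $U$, and use \eqref{kolm}, \eqref{hard}, \eqref{gain} and $(\mathcal{H}_N)$:
\begin{align*}
I_1(f)&\leq I_2(\chi_0g)+C|U|+\sum_{i\geq1}\Big(\lambda^p\int\Phi_1(\chi_ig)-(q-C)s_i^d\Big)\\
&\leq\lambda^p\int\Phi_1(f)+C|U|-c(q-C)|U|.
\end{align*}
For large $q$ this proves $(\mathcal{H}_{2N})$. \qed

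\subsection{Proof of Theorem \ref{thm-2}}
From now on $C$ and $c$ are absolute.

\medskip\noindent{\it The lower bound.}
By \eqref{almost} it suffices to show that $C_{p,d}\geq q$. We imitate a martingale by rapid oscillations, an idea used for semigroups in \cite{CHMNW}. Let $\alpha\leq C_{p,d}^p$ be the least constant such that
\begin{equation}\label{alpha}
\int_{\R^d\setminus E}\big((M^*g)^p-C_{p,d}^p\,g^p\big)\leq\alpha\int_Eg^p
\end{equation}
for all $0\leq g\in L^p$ and all measurable $E$.

Fix $0<s<1$ and $\delta>0$. Let $\zeta$ be a periodic function on $\R$ equal to $s$ on a proportion $\vartheta=\delta/(1-s+\delta)$ of the period, and to $1+\delta$ elsewhere. Its mean is $1$. Put $g_n=\zeta(nx_1)g$ on $E$ and $g_n=g$ elsewhere. Then $g_n\to g$ weakly in $L^p$. As $\varphi\in L^q$, we get $\liminf M^*g_n\geq M^*g\geq g$ a.e.

Apply \eqref{alpha} to $g_n$ and $E\cap\{\zeta(nx_1)>1\}$, and let $n\to\infty$. The minimality of $\alpha$ gives
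$$\alpha\leq\alpha(1-\vartheta)(1+\delta)^p+\vartheta\big((C_{p,d}\,s)^p-1\big).$$
Letting $\delta\to0$, we obtain $p\alpha(s-1/q)\leq(C_{p,d}\,s)^p-1$. The choice $s=1/q$ gives $C_{p,d}\geq q$. Letting $s\downarrow1/q$, we also see that
\begin{equation}\label{alphaq}
C_{p,d}=q\quad\text{implies}\quad\alpha\leq q.
\end{equation}

\medskip\noindent{\it The upper bound.}
For $d\leq3$ it follows from Theorem \ref{thm-1} and interpolation with $L^\infty$. Let $d\geq4$. By the same interpolation we may assume $q\geq4$. We combine the heat kernel comparison of Stein and Str\"omberg \cite{SS} with the Mellin transform method of Cowling and Mauceri \cite{CM}.

For $0\leq f\in C_c^\infty$, let $a(s)$ be the mean of $f$ over the sphere with centre $x$ and radius $e^s$. Put $\mathcal{S}_Nf(x)=\sup_sN\int_s^{s+1/N}a$. By \eqref{series} and \eqref{gamma},
$$d\omega\,\phi(e^s)e^{ds}\leq C\sum_{N=1}^\infty N^{-1/2}\min\{1,(d/N)^{1/2}\}e^{-N|s|}.$$
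Hence $M^*f\leq C\sum_NN^{-3/2}\min\{1,(d/N)^{1/2}\}\mathcal{S}_Nf$.

Let $a=\sum_{j\geq0}a_j$ be a smooth Littlewood--Paley decomposition in $s$, where $a_j$ has spectrum in $2^{j-1}\leq|\tau|\leq2^{j+1}$ for $j\geq1$. Put $a_j^*=\sup_s|a_j|$. Majorizing $\one_{[0,1]}$ by a nonnegative integrable function with spectrum in $[-1,1]$, we get $\mathcal{S}_Nf\leq C\sum_{2^j\leq2N}a_j^*$. Thus
\begin{equation}\label{LP}
M^*f\leq C\sum_{j\geq0}2^{-j/2}\min\{1,(d/2^j)^{1/2}\}\,a_j^*.
\end{equation}

In the variable $s$, a Gaussian has radial density $2e^{ds-e^{2s}}/\Gamma(d/2)$. This is at least $c\sqrt d$ on an interval of length $d^{-1/2}$. Therefore
$$a_j^*\leq C(1+2^j/\sqrt d)\,\mathcal{S}_{\sqrt d}|f|\leq C(1+2^j/\sqrt d)\sup_{t>0}e^{t\Delta}|f|.$$
By Stein's maximal theorem \cite{St}, the heat maximal operator has norm at most $r/(r-1)$ on $L^r$. So the terms with $2^j\leq4d$ contribute at most $Cq$ to the norm of \eqref{LP}.

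The spherical mean of radius $1$ is the function $\Gamma(\frac d2)(2/v)^{\frac d2-1}J_{\frac d2-1}(v)$ of $v=\sqrt{-\Delta}$. By \cite[10.22.43]{DLMF}, its Mellin transform is $2^{z-1}\Gamma(\frac d2)\Gamma(\frac z2)/\Gamma(\frac{d-z}2)$. Mellin inversion writes $a_j$ as a superposition of the unitary operators $(-\Delta)^{i\tau/2}$ applied to $f$. The ratio $\Gamma(v)/|\Gamma(v+i\tau/2)|$ decreases in $v>0$, so we may replace $d/2$ by $n=\lfloor d/2\rfloor$. For $2^j>4d$ this gives
$$\frac{\|a_j^*\|_{L^2}}{\|f\|_{L^2}}\leq C\int_{2^{j-1}}^{2^{j+1}}\frac{(n-1)!}{(\tau/2)^n}\dd\tau\leq C\Big(\frac{2d}{2^j}\Big)^{d/5}.$$
Interpolating with the bound on $L^r$, where $r/(r-1)=2q$, we get
$$\|a_j^*\|_{L^p}\leq Cq\,\frac{2^j}{\sqrt d}\Big(\frac{2d}{2^j}\Big)^{d/(5q)}\|f\|_{L^p}.$$
These terms contribute at most $Cq\sum_{k\geq1}2^{-kd/(5q)}\leq Cq^2/d$. \qed

\subsection{Proof of Corollary \ref{cor-1}}
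The sequence $\kappa_d$ is strictly decreasing, with $\kappa_1=2/\pi^2$ and $\kappa_2=1/(4\pi)$. By Theorem \ref{thm-2} and \eqref{asym}, there is $d_0$ such that $C_{p,d}<\lambda_{p,2}$ for all $d>d_0$ and all $q\geq d_0$. For the finitely many $d\leq d_0$, apply Theorem \ref{thm-1} and \eqref{asym}. The formula for $\lambda_{p,1}$ follows from $\gamma_n=2/(2n+1)$ when $d=1$. \qed

\subsection{Proof of Theorem \ref{thm-3}}
In the Appendix we show that, for large $d$,
\begin{gather}
\lambda_{p,d}\leq Cd\qquad\text{if }q=d^{5/4},\label{high1}\\
\int\varphi(e_1-z)^2|z|^{2d/q}\dd\nu(z)\geq c\,\varphi(0)\,q^3/d^2\qquad\text{if }q\geq d^{5/4}.\label{high2}
\end{gather}
By \eqref{high1}, \eqref{asym} and continuity, there is $q>d^{5/4}$ with $\lambda=q$. Suppose, for a contradiction, that $C_{p,d}=q$ for this exponent.

Let $E$ be a small ball centered at $e_1$, and let $v=(q-1)\Pi\one_E$. Apply \eqref{alpha} and \eqref{alphaq} to $g=|x|^{-d/p}(\xi_\tau+(q-1)\one_E)$. Since $M^*g\geq Tg$,
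$$\int_{\R^d\setminus E}\big((\Pi\xi_\tau+v)^p-\xi_\tau^p\big)\dd\nu\leq q\,\nu(E)=p\int v\dd\nu.$$
Let $\tau\to0$. By \eqref{almost} and Fatou's lemma, we may replace the integrand on the left by $(1+v)^p-1$. That is,
$$\int_{\R^d\setminus E}\beta(1+v,1)\dd\nu\leq p\int_Ev\dd\nu.$$
Divide by $\nu(E)^2$ and shrink $E$ to $e_1$. Since $(p-1)(q-1)=1$, Fatou's lemma gives
$$\int\Pi(x,e_1)^2\dd\nu(x)\leq2\,\Pi(e_1,e_1).$$
By \eqref{inversion}, the integral in \eqref{high2} is then at most $2q\varphi(0)$. This forces $q\leq Cd$, which is false for large $d$. Hence $C_{p,d}>q=\lambda_{p,d}$. \qed

\section{Appendix}\label{sec-4}
\subsection{Proofs of (\ref{split}) and (\ref{asym})}
Log-convexity of $\Gamma$ gives $(v+\frac12)^{-1/2}\leq\Gamma(v+\frac12)/\Gamma(v+1)\leq v^{-1/2}$. Hence
\begin{equation}\label{gamma}
\gamma_0=\pi^2b\omega\leq\sqrt{\frac{2\pi}d},\qquad\frac1{n+d}\leq\gamma_n\leq\frac1{\sqrt{n(n+d/2)}}\leq\frac1n\quad(n\geq1).
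\end{equation}
In particular $|\gamma_n-1/n|\leq d/n^2$. So $\phi(r)-b\log\frac1{1-r^2}$ is H\"older continuous of order $\frac12$ on $[0,1]$. By the relation $\phi(r)=r^{-d-1}\phi(1/r)$, the function $\phi_0$ has the same property on $[1,4]$, and its one-sided limits at $1$ agree. For $r>2$ we have $|\phi_0(r)|+r|\phi_0'(r)|\leq C_dr^{-d-1}$. This proves \eqref{split}.

For $|y|=r$ we have
\begin{equation}\label{polar}
|e_1-y|^2-1=r(r-2y_1/r).
\end{equation}
So for $r\leq\frac12$ the mean of $\varphi(e_1-y)$ over $|y|=r$ is $b\log\frac1r+O_d(1)$. Therefore
$$\lambda=bd\omega\int_0^1r^{d/q}\log\frac1r\,\frac{\mathrm{d}r}r+O_d(q)=\frac{b\omega}dq^2+O_d(q).$$

\subsection{Proofs of (\ref{high1}) and (\ref{high2})}
Let $q=d^{5/4}$. For $|y|\geq d^{-1/2}$ we have $|y|^{-d/p}\leq d|y|^{2-d}$. The function $|y|^{2-d}$ is superharmonic and $\varphi$ is a radial probability density, so this region contributes at most $d$ to $\lambda$.

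For $r=|y|<d^{-1/2}$, formulas \eqref{gamma} and \eqref{polar} give
$$\varphi(e_1-y)\leq b\Big(C+\log\frac1r+\log\frac1{|r-2y_1/r|}\Big).$$
On the sphere, $y_1/r$ has density at most $\sqrt d$. So the spherical mean of the right side is at most $Cb\log\frac1r$. This region contributes at most $Cb\omega q^2/d\leq Cq^2d^{-3/2}=Cd$, which proves \eqref{high1}.

For $|z|\leq d^{-2}$, formulas \eqref{series} and \eqref{gamma} give
$$\varphi(e_1-z)\geq cb\sum_{d\leq n\leq1/|z|}\frac1n\geq cb\log\frac1{|z|}.$$
Hence, for $q\geq d^{5/4}$, the integral in \eqref{high2} is at least
$$cb^2d\omega\int_{2\log d}^\infty s^2e^{-2ds/q}\dd s\geq cb^2\omega\,q^3/d^2.$$
Since $\varphi(0)=b\gamma_0=\pi^2b^2\omega$, this proves \eqref{high2}. \qed

\end{document}
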